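\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Sg}{\operatorname{Sg}}
\newcommand{\Var}{\operatorname{Var}}
\title{Which varieties are coexact?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
Abelian categories and toposes are both exact and coexact. Gray has found one
condition accounting for both facts, and has asked what must be added to
exactness in general to obtain coexactness. We study this question for varieties of
algebras, and prove that it has no answer in terms of operations and identities:
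for a suitable countable signature, the coexact varieties form a complete
coanalytic set. The whole complexity occurs among arithmetical semi-abelian
varieties. In particular, a semi-abelian variety can be coexact without being abelian.
For balanced locally finite varieties, on the other hand, we give a complete
answer. Such a variety is coexact if and only if it has the amalgamation property
and its subalgebra lattices are modular.
\end{abstract}

\section{Introduction}
Our starting point is the question, raised by J.~R.~A.~Gray \cite{Gray}, of which
conditions make an exact category coexact. Additivity is one such condition, and
D.~Bourn \cite{Bourn} showed that being a topos is another. Gray found a condition,
common to additive and lextensive categories, under which a finitely cocomplete
exact category is coexact, coprotomodular and balanced. It is natural to ask next
for a condition which is also necessary, and to look for it first among
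varieties of universal algebras, which are always exact.

Experience suggests that there should be a syntactic criterion. Such criteria
describe the varieties which are Mal'tsev, protomodular \cite{BJ}, weakly Mal'tsev
\cite{EJM} or coextensive \cite{Broodryk}, and those which are toposes
\cite{Johnstone}. Our main theorem says that for coexactness there is none.
Its proof produces coexact varieties of a new kind. Recall that a semi-abelian
category with semi-abelian opposite is abelian \cite{JMT}, and that the familiar
non-abelian coexact semi-abelian category, the opposite of the category of pointed
sets, is not a finitary variety. Our examples are finitary varieties of groups with
operations, with distributive congruence lattices. We also show that nothing like
this happens for balanced locally finite varieties. There coexactness forces a
rigid structure, which we determine.

We first fix terminology. A corelation on an object $A$ is a jointly epimorphic
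pair $q_0,q_1:A\to Q$. It induces a relation $R$ on each set $\hom(A,B)$, where
$f\mathrel{R}g$ means that $(f,g)=(uq_0,uq_1)$ for some $u:Q\to B$. The corelation
is reflexive, symmetric, a co-preorder or a co-equivalence relation when all of these
relations are reflexive, symmetric, preorders or equivalence relations,
respectively. It is effective when there is a morphism $D\to A$ such that
$f\mathrel{R}g$ if and only if $f$ and $g$ agree on $D$. A category with finite
limits and colimits is coregular if its regular monomorphisms are stable under
pushout. It is coexact, meaning that its opposite is exact \cite{Barr}, if moreover
all co-equivalence relations are effective.

Varieties are finitary and one-sorted. A variety is balanced if and only if its epimorphisms
are surjective. It has the amalgamation property if pushouts of monomorphisms along
monomorphisms are monomorphisms, and it is locally finite if its finitely generated
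algebras are finite. It is subalgebra-modular \cite{EG} if the subalgebras of each
of its algebras (including the empty one, if there are no constants) form a modular
lattice. We assume that a variety satisfying an identity $t(x)=t(y)$ has a nullary
term. This is harmless: naming the value of $t$ only removes the empty algebra,
a strict initial object, and does not affect coexactness.

For a countable signature $\Omega$, we identify a variety with its set of
identities. The varieties of signature $\Omega$ then form a closed subspace
$\Var(\Omega)$ of a Cantor space. Any condition built from statements ``this identity
holds'' by means of connectives and quantifiers over terms and natural numbers defines
a Borel subset of $\Var(\Omega)$. This includes Mal'tsev conditions, and
much more. Recall that a coanalytic set is complete if every coanalytic
set is its inverse image under a Borel map. Such a set is not analytic, and so
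is not Borel \cite{Kechris}.

We prove the following.
\begin{enumerate}[(i)]
\item There are a countable signature $\Omega$ and a Borel map sending each linear
order $\prec$ on $\mathbb N$ to a variety $\V_\prec\in\Var(\Omega)$, such that
(Theorem \ref{thm:wo}):
\begin{enumerate}[(a)]
\item $\V_\prec$ is non-trivial, semi-abelian, arithmetical, balanced and coregular;
\item $\V_\prec$ is coexact if and only if $\prec$ is a well-order.
\end{enumerate}
\item The coexact varieties form a complete coanalytic subset of $\Var(\Omega)$
(Theorem \ref{thm:main}).
\item A locally finite variety is balanced and coexact if and only if it is
subalgebra-modular and has the amalgamation property. Its opposite is then
$3$-permutable, but need not be Mal'tsev (Theorem \ref{thm:lf} and Remark \ref{rem:graph}).
\item A semi-abelian variety generated by a finite algebra is coexact if and only if
it is an abelian category (Corollary \ref{cor:fg}).
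\end{enumerate}

Effectiveness of equivalence relations is known to correspond to elimination of
imaginaries in model theory. This has been used to study co-equivalence relations of
Heyting and modal algebras \cite{GZ,DeB,AD}, and Chan \cite{Chan} has shown
that exactness of pro-completions corresponds in the same way to elimination of
hyperimaginaries. Accordingly, (i) rests on an elimination theorem for regular
theories, Proposition \ref{prop:elim}. The extensions of theories used there are
modelled on the generic expansions of Winkler \cite{Winkler}; see \cite{KR} for weak
elimination of imaginaries for generic functions in first-order logic. Our coding of linear
orders resembles the way in which Casanovas and Wagner \cite{CW} obtain a
hyperimaginary from successive roots of a graph. The proof of (iii) uses tame
congruence theory \cite{HM}, a theorem of Kiss and Valeriote \cite{KV}, and ideas of
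Kiss \cite{Kiss} and Kearnes \cite{Kearnes}, as indicated below.

\section{Co-preorders}
This section gives the obstruction to coexactness used in both halves of the
paper. It abstracts the usual reason why Stone spaces do not form an exact
category, namely that the unit interval is a quotient of the Cantor set.

\begin{proposition}\label{prop:preorder}
Let $\C$ be a cocomplete category with finite limits, in which filtered colimits
commute with finite limits; for instance, a variety. If all co-equivalence relations
in $\C$ are effective, then all co-preorders in $\C$ are symmetric.
\end{proposition}
\begin{proof}
Let $A\rightrightarrows Q$ be a co-preorder, and write $\le$ for the induced preorders.
For $I\subseteq\mathbb Q$, the functor sending $B$ to the set of monotone maps
$I\to\hom(A,B)$ is a limit of copies of $\hom(A,-)$ and $\hom(Q,-)$. It is therefore
represented by an object $Z_I$, and $Z=Z_{\mathbb Q}$ is the filtered colimit of the
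$Z_I$ with $I$ finite and non-empty. For monotone $x,y:\mathbb Q\to\hom(A,B)$ put
\[
x\sim y\quad\Longleftrightarrow\quad x_p\le y_q\text{ and }y_p\le x_q\text{ whenever }p<q.
\]
This relation is again representable, and it is an equivalence relation since
$\mathbb Q$ is dense. Hence there is a morphism $D\to Z$ such that $x\sim y$ if and
only if $x$ and $y$ agree on $D$. Note that $D$ is the filtered colimit of the objects
$D_I=D\times_ZZ_I$.

Suppose $f\le g$ in $\hom(A,B)$, and let $\bar f$ and $\bar g$ be the corresponding
constant maps on $\mathbb Q$. For $r\in\mathbb Q$ let $x^r$ and $y^r$ have value $f$ below $r$ and
value $g$ above $r$, with $x^r_r=g$ and $y^r_r=f$. Then $x^r\sim y^r$. If
$I=\{r_1<\dots<r_n\}$, then in the sequence
\[
\bar g,\ x^{r_1},\ y^{r_1},\ x^{r_2},\ \dots,\ x^{r_n},\ y^{r_n},\ \bar f
\]
any two neighbours either have the same restriction to $I$ or are related by $\sim$. In
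both cases they agree on $D_I$. Thus $\bar g$ and $\bar f$ agree on every $D_I$, and hence on $D$.
It follows that $\bar g\sim\bar f$, and so $g\le f$.
\end{proof}

\section{Subalgebra-modular varieties}
Here we show that the two conditions in (iii) are sufficient for coexactness, with no
finiteness assumption. A variety is Hamiltonian if each non-empty subalgebra of
each of its algebras is a class of some congruence. Evans and Ganter \cite{EG} proved
that subalgebra-modular varieties are Hamiltonian. We need the following
refinement.

\begin{lemma}\label{lem:mod}
Let $S$ and $C$ be subalgebras of an algebra $W$ in a subalgebra-modular variety. Let
$\theta$ be a congruence on $C$, and $\bar\theta$ the congruence on $W$ which it
generates.
\begin{enumerate}[(a)]
\item The $\bar\theta$-class of an element of $C$ is its $\theta$-class.
\item If all elements of $S\cap C$ have singleton $\theta$-classes, then all elements of
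$S$ have singleton $\bar\theta$-classes.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\Delta_X$ for the diagonal of $X$, and let $\rho=\theta\vee\Delta_W$ in the
subalgebra lattice of $W\times W$. Then $\bar\theta$ is the transitive closure of $\rho$.
By modularity,
\[
\rho\cap((S\vee C)\times W)=\theta\vee\Delta_{S\vee C}=\theta\vee\Delta_S,
\]
and by modularity again, $\rho\cap(S\times W)=\Delta_S\vee(\theta\cap(S\times W))$.
The right hand side is $\theta$ if $S=C$, and is $\Delta_S$ in the situation of (b).
\end{proof}

\begin{lemma}\label{lem:ham}
In a Hamiltonian variety every monomorphism is regular.
\end{lemma}
\begin{proof}
A non-empty subalgebra of $A$ is a class of a congruence $\theta$, and so is
the equalizer of $A\to A/\theta$ and a constant homomorphism. Suppose that the
empty algebra exists. By our convention, the subalgebras generated by $x$ and by $y$ in the
free algebra on $x,y$ are disjoint. Collapsing the first, and then the image of the
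second, gives an algebra with two distinct one-element subalgebras. The two resulting constant
homomorphisms with domain $A$ have empty equalizer.
\end{proof}

\begin{lemma}\label{lem:compose}
In a subalgebra-modular variety, let $q_0,q_1:A\to Q$ and $q_0',q_1':A\to Q'$ be
reflexive corelations with the same equalizer $D$. Let $P$ be the pushout of $q_1$
and $q_0'$. The morphism $A+_DA\to P$ induced by $q_0$ and $q_1'$ is injective.
\end{lemma}
\begin{proof}
Let $W$ be the pushout over $D$ of three copies $A_0,A_1,A_2$ of $A$. The $A_i$, and the
subalgebras $A_{ij}=A_i\vee A_j\cong A+_DA$, are retracts of $W$. By Lemma \ref{lem:ham}
the epimorphisms $A_{01}\to Q$ and $A_{12}\to Q'$ are surjective. If $\theta$ and
$\theta'$ are their kernel congruences, then $P=W/(\bar\theta\vee\bar\theta')$.

Let $U\le A_{01}$ be the inverse image of $q_0(A)$. By modularity, $U=A_0\vee(U\cap A_1)$.
Since $q_0$ and $q_1$ have a common retraction, $q_1(a)=q_0(a')$ implies $a=a'\in D$.
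Hence $U=A_0$, and since $q_0$ is injective, the elements of $A_0$ have singleton $\theta$-classes.
Moreover $A_{02}\cap A_{01}=A_0$, because the retraction $W\to A_{01}$ taking $A_2$ to
$A_0$ maps $A_{02}$ into $A_0$. By Lemma \ref{lem:mod}(b), the elements of $A_{02}$
have singleton $\bar\theta$-classes. The same holds for $\bar\theta'$ by symmetry, and
therefore for $\bar\theta\vee\bar\theta'$.
\end{proof}

\begin{proposition}\label{prop:suff}
A subalgebra-modular variety $\V$ with the amalgamation property is balanced and
coexact, and $\V^{\op}$ is $3$-permutable.
\end{proposition}
\begin{proof}
All monomorphisms are regular by Lemma \ref{lem:ham}. They are stable under pushout along
surjections by Lemma \ref{lem:mod}(a), and along injections by assumption. Thus $\V$ is balanced and
coregular. In the notation of Lemma \ref{lem:compose}, the composite of two
relations in $\V^{\op}$ is represented by the image of $A+A\to P$. That lemma therefore
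shows that $RR^{\circ}$ is an effective equivalence relation for every reflexive
relation $R$ in $\V^{\op}$, where $R^\circ$ is the opposite relation. Taking $R$ to be an
equivalence relation gives exactness. Taking $R=\alpha\beta$, for equivalence relations
$\alpha$ and $\beta$, shows that $\alpha\beta\alpha$ is their join, and so is equal to
$\beta\alpha\beta$.
\end{proof}

\section{Locally finite varieties}
We now prove the converse of Proposition \ref{prop:suff} for locally finite varieties.
The main step is to show that all algebras are abelian in the sense of
commutator theory. We work with the following condition.

\begin{condition}\label{cond:fin}
$\V$ is a locally finite coexact variety, and each reflexive relation in $\V^{\op}$ on a
finite algebra has a transitive power.
\end{condition}

\begin{lemma}\label{lem:snag}
Under Condition \ref{cond:fin}, no algebra $B$ in $\V$ has distinct elements $0,1$ and a
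polynomial $k$ with $k(0,0)=k(0,1)=k(1,0)=0$ and $k(1,1)=1$.
\end{lemma}
\begin{proof}
Suppose that these equations hold, and write $k(x,y)=t(x,y,c)$ with $t$ a term and $c$ a
tuple in $B$. Let $A$ be the finite algebra with generators $x,u,z$ (where $z$ is a
tuple) and relations $t(x,x,z)=x=t(u,x,z)$. The formula
\[
(x,u,z)\mathrel{R}(x',u',z')\quad\Longleftrightarrow\quad u=u',\ z=z',\ t(x,x',z)=x
\]
defines a reflexive corelation $A\rightrightarrows Q$, and $(0,1,c)\mathrel R(1,1,c)$. Some
power $R^n$ is transitive, and so symmetric by Proposition \ref{prop:preorder}. Hence
$(1,1,c)\mathrel{R^n}(0,1,c)$.

The relation $R^n$ is represented by a regular subobject of the $n$-fold pushout
$Q+_A\dots+_AQ$. Pushing out this subobject along the resulting morphism to $B$, we obtain an extension
of $B$ containing elements $1=x_0,x_1,\dots,x_n=0$ with $k(1,x_i)=x_i$ and
$k(x_i,x_{i+1})=x_i$. If $x_i=1$, then $x_{i+1}=k(1,x_{i+1})=1$. Thus $0=1$.
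\end{proof}

For congruences $\alpha$ and $\beta$ on an algebra $A$, we write $C(\alpha,\beta)$ if
\[
t(a,c)=t(a,d)\quad\Longrightarrow\quad t(b,c)=t(b,d)
\]
for all polynomials $t$, all $\alpha$-related tuples $a,b$ and all $\beta$-related tuples
$c,d$. The algebra is abelian if $C(1,1)$ holds, where $1=A\times A$. Regard $\beta$ as a subalgebra
of $A\times A$, and let $\Delta_{\alpha,\beta}$ be the congruence on it generated by the
pairs $((a,a),(b,b))$ with $a\mathrel\alpha b$. The description of generated congruences
by polynomials shows that $C(\alpha,\beta)$ holds if and only if the diagonal of
$A$ is a union of $\Delta_{\alpha,\beta}$-classes. The next lemma adapts an argument
used by Kiss \cite{Kiss} for congruence modular varieties with the congruence extension property.

\begin{lemma}\label{lem:delta}
In a coregular variety, $\Delta_{\alpha,\beta}$ is the restriction of $\Delta_{\alpha,1}$
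to $\beta$. Consequently, if $A/\beta$ is abelian, then $C(\alpha,\beta)$ implies
$C(\alpha,1)$.
\end{lemma}
\begin{proof}
The inclusion $\beta\to A\times A$ is the equalizer of two morphisms to $A/\beta$. Its
pushout $\beta/\Delta_{\alpha,\beta}\to(A\times A)/\Delta_{\alpha,1}$ is therefore
injective, which is the first claim. For the second, let $a\mathrel\alpha b$ and
$t(a,c)=t(a,d)$. The pair $(t(b,c),t(b,d))$ lies in $\beta$, as $A/\beta$ is abelian. It
is related to a diagonal pair by $\Delta_{\alpha,1}$, hence by $\Delta_{\alpha,\beta}$, and
so is itself diagonal.
\end{proof}

Let $\mu$ be a minimal non-zero congruence on a finite algebra $A$. We use the following
facts from \cite[Theorems 2.8 and 7.2]{HM}, in which $U\subseteq A$ is a fixed
$(0,\mu)$-minimal set.
\begin{enumerate}[(T1)]
\item Any two distinct $\mu$-related elements are separated by a unary polynomial with values
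in $U$.
\item $\mu$ is the transitive closure of the set of pairs $(g(u),g(v))$, where $g$ is a unary
polynomial and $u,v\in U$ are $\mu$-related.
\item A unary polynomial with values in $U$, which separates two $\mu$-related
elements of $U$, permutes $U$.
\item If $C(\mu,\mu)$ fails, then $A$ has elements $0\ne1$ and a polynomial $k$ as in Lemma
\ref{lem:snag}.
\end{enumerate}
The following is a special case of Kearnes' theorem that finite right nilpotent algebras are
left nilpotent \cite{Kearnes}. We give a direct proof.

\begin{lemma}\label{lem:sym}
With $A$ and $\mu$ as above, if $A/\mu$ is abelian and $C(\mu,1)$ holds, then $C(1,\mu)$ holds.
\end{lemma}
\begin{proof}
Let $p(x,w)$ be a polynomial with values in $U$, where $x$ is a tuple. We claim that if
$p(b,-)$ permutes $U$, then so does $p(a,-)$ for every $a$. By iterating $p$ in the variable $w$ we may
assume that both maps are idempotent, so that $p(b,-)$ is the identity on $U$. For $w\in U$
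put $w'=p(a,w)$. Then $p(a,w')=w'=p(b,w')$. Since $A/\mu$ is abelian, this gives
$p(a,w)\mathrel\mu p(b,w)$, that is, $w'\mathrel\mu w$. Now $C(\mu,1)$ gives
$p(a,w)=p(b,w)=w$, which proves the claim.

Suppose that $c\mathrel\mu d$ and $t(a,c)=t(a,d)$, but $t(b,c)\ne t(b,d)$. By (T1) we may
assume that $t$ has values in $U$. Changing one coordinate at a time and using (T2), choose
tuples $c=c_0,\dots,c_r=d$ with $c_i=g_i(u_i)$ and $c_{i+1}=g_i(v_i)$, where $g_i$ is a tuple
of unary polynomials and $u_i,v_i\in U$ are $\mu$-related. By (T3) and the claim,
$t(a,c_i)\ne t(a,c_{i+1})$ if and only if $t(b,c_i)\ne t(b,c_{i+1})$. For the least $i$
at which these inequalities hold, we have
\[
t(a,c_i)=t(a,d),\qquad t(b,c_i)\ne t(b,d).
\]
The polynomial $t(b,g_i(-))$ permutes $U$, so one of its powers $\pi$ is inverse to it on $U$.
Put $s(x,w)=t(x,g_i(\pi(w)))$. Then $s(b,-)$ is the identity on $U$, and so $s(a,-)$ permutes $U$.
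Also
\[
s(a,t(b,c_i))=t(a,c_i)=s(b,t(a,c_i)).
\]
By $C(\mu,1)$, the outer terms remain equal when $c_i$ is replaced by $d$. Hence
\[
s(a,t(b,d))=t(a,d)=t(a,c_i)=s(a,t(b,c_i)),
\]
and so $t(b,d)=t(b,c_i)$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:nec}
Under Condition \ref{cond:fin}, all algebras in $\V$ are abelian, and $\V$ is
subalgebra-modular and has the amalgamation property.
\end{proposition}
\begin{proof}
If some algebra is not abelian, then neither is some finite one. Let $A$ be one of least size,
and let $\mu$ be a minimal non-zero congruence on it, so that $A/\mu$ is abelian. We have
$C(\mu,\mu)$ by (T4) and Lemma \ref{lem:snag}. Lemmas \ref{lem:delta}, \ref{lem:sym} and again
\ref{lem:delta} now give $C(\mu,1)$, $C(1,\mu)$ and $C(1,1)$, a contradiction.

By \cite{KV}, a locally finite variety of abelian algebras is Hamiltonian. So all
monomorphisms are regular by Lemma \ref{lem:ham}, and coregularity gives the amalgamation
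property.

Let $t(x,y)$ be a term in non-empty tuples $x$ and $y$. Write $F(-)$ for free algebras and
$\Sg(-)$ for generated subalgebras. Since all algebras are abelian, the truth of
$t(a,c)=t(a,d)$ does not depend on $a$. This is therefore an equivalence relation between $c$
and $d$, and it is defined by an equation in $c$ and $d$ alone, since the entries of $a$ can be
taken from $c$. By coexactness there is a subalgebra $D\le F(y)$ such that it holds exactly when
$c$ and $d$, as homomorphisms on $F(y)$, agree on $D$. Thus two homomorphisms on $F(x,y)$ agree on
$\Sg(x,t)$ if and only if they agree on $\Sg(x)\vee D$. Both subalgebras are equalizers, so
\[
\Sg(x,t)=\Sg(x)\vee D.
\]
Now let $S\le C$ and $S'$ be non-empty subalgebras of an algebra, and let $t(a,c)\in C$ with $a$ in $S$ and
$c$ in $S'$. The image $D'$ of $D$ under $y\mapsto c$ lies in $S'$ and in
$\Sg(a,t(a,c))\le C$, and $t(a,c)\in S\vee D'$. Hence $C\cap(S\vee S')=S\vee(C\cap S')$. This
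equation is trivial when $S$ or $S'$ is empty.
\end{proof}

Putting the two directions together gives:

\begin{theorem}\label{thm:lf}
For a locally finite variety $\V$, the following are equivalent:
\begin{enumerate}[(a)]
\item $\V$ is coexact and balanced;
\item $\V$ is coexact, and each finite algebra is the domain of only finitely many epimorphisms, up
to isomorphism;
\item $\V^{\op}$ is exact and $3$-permutable;
\item $\V^{\op}$ is exact and $n$-permutable for some $n$;
\item $\V$ is subalgebra-modular and has the amalgamation property.
\end{enumerate}
When they hold, every algebra in $\V$ is abelian.
\end{theorem}
\begin{proof}
Proposition \ref{prop:suff} shows that (e) implies (a) and (c), which imply (b) and (d),
respectively. By Proposition \ref{prop:nec} it remains to derive Condition \ref{cond:fin} from each of
(b) and (d). Under (b), the powers of a reflexive relation on a finite algebra $A$ form a chain
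in the finite poset of epimorphisms with domain $A+A$, and so stabilize. Under (d) we use the fact
that $R^n\le R^{n-1}$ for each reflexive relation $R$ in a regular $n$-permutable category \cite{JRV}.
\end{proof}

\begin{corollary}\label{cor:fg}
A congruence modular variety generated by a finite algebra is coexact if and only if it is
subalgebra-modular and has the amalgamation property. A semi-abelian variety generated by a
finite algebra is coexact if and only if it is an abelian category.
\end{corollary}
\begin{proof}
Let $\V$ be coexact, congruence modular and generated by a finite algebra. By
\cite[Theorem 4.9]{FM}, the commutator $[\alpha,\beta]$ consists of those $(u,v)\in\beta$ which are
$\Delta_{\alpha,\beta}$-related to $(v,v)$. Lemma \ref{lem:delta} thus gives
$[\alpha,\beta]=\beta\cap[\alpha,1]$, so $\beta\le[\alpha,\alpha]$ implies $[\alpha,\beta]=\beta$. By
\cite[Theorem 10.15]{FM}, this implication gives a finite bound on the size of the subdirectly irreducible
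algebras $S$ in $\V$. There are then finitely many of them, up to isomorphism. If $A\to B$ is an
epimorphism, then each map $\hom(B,S)\to\hom(A,S)$ is injective, and hence
$|B|\le\prod_S|S|^{|\hom(A,S)|}$. So Theorem \ref{thm:lf}(b) holds, and the first statement follows.
The second follows as well, since a pointed Mal'tsev variety of abelian algebras is additive.
\end{proof}

\begin{remark}\label{rem:graph}\normalfont
The number $3$ in Theorem \ref{thm:lf}(c) cannot be lowered. Consider the variety with unary operations
$p_1,p_2$, binary operations $s_0,s_1$, and identities
\[
p_ip_jx=p_jx,\qquad p_is_k(x_1,x_2)=p_ix_i,\qquad s_k(x_1,x_2)=s_k(p_1x_1,p_2x_2).
\]
An algebra amounts to a set $A$, a subset $S$, a map $p:A\to S\times S$ extending the diagonal of $S$, and two
sections $s_0,s_1$ of $p$. The variety is locally finite. A subalgebra is determined by its intersections with $S$
and with the complement of $S\cup s_0(S^2)\cup s_1(S^2)$, and joins are given by unions of these, so subalgebra
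lattices are distributive. Two algebras are amalgamated by taking their union and adding values of $s_0$ and $s_1$ at
the new pairs. Hence the variety is coexact. However, $s_0(x,y)=s_1(x,y)$ can be any relation on $S$. This equation therefore gives a
reflexive non-symmetric corelation on the algebra $\langle x\mid p_1x=x,\ s_0(x,x)=s_1(x,x)\rangle$. So the opposite
category is not Mal'tsev, and in particular is not protomodular.
\end{remark}

\section{Regular theories}
In this section we prove the elimination theorem from which our coexact varieties will be
obtained. It says that operations may be adjoined to the theory of vector spaces, with some of their values
prescribed and transfinitely often, without creating non-effective equivalence relations.

A pp-formula is an existentially quantified finite conjunction of equations. By a \emph{theory} we mean a set
$T$ of sentences $\forall x(\varphi\to\psi)$, with $\varphi$ and $\psi$ pp-formulas in a signature $L$ of
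operation symbols including $+$ and $0$. We require that $T$ imply the axioms for vector spaces over $\mathbb F_2$, and
$f(0,\dots,0)=0$ for each $f\in L$. Thus every pp-formula holds at the zero tuple. Homomorphisms preserve
pp-formulas, and the union of a chain of models is a model. We use two further standard facts.
\begin{enumerate}[(F1)]
\item For each set $\Sigma(x)$ of pp-formulas, in any number of variables, there is a \emph{generic model}. This
is a model $M$ of $T$ with a tuple $a$ satisfying $\Sigma$, such that whenever a tuple $c$ in a model $N$ satisfies
$\Sigma$, some homomorphism $M\to N$ sends $a$ to $c$. The pp-formulas true of $a$ are then exactly the
consequences of $\Sigma$ in $T$. (Small-injectivity classes are weakly reflective; see \cite[Chapter 4]{AR}.)
\item Let $M$ be an $L$-algebra and $N$ an algebra in a signature containing $L$. If each pp-formula of $L$ which is true of a
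tuple $a$ in $M$ is true of a tuple $c$ in $N$, then some $L$-homomorphism from $M$ to an elementary extension of $N$
sends $a$ to $c$. (This follows from compactness.)
\end{enumerate}

A family $(\varphi_j(x,y))_{j\in J}$ of pp-formulas, where $x$ is an $n$-tuple and $y$ is one variable, is
\emph{functional} in $T$ if $T$ implies $\varphi_j(x,y)\wedge\varphi_k(x,y')\to y=y'$ for all $j,k\in J$. A
\emph{free extension} $T'$ of $T$ is obtained by choosing a non-empty functional family, and adding a new $n$-ary
symbol $h$ with the axioms
\[
\varphi_j(x,y)\to h(x)=y\qquad(j\in J).
\]
When the family consists of a single formula $\varphi(x)\wedge y=0$, we also allow the \emph{converse axiom}
$h(x)=0\to\varphi(x)$ to be added. We write $L'=L\cup\{h\}$. A partial $n$-ary operation on a model of $T$ is
\emph{admissible} if it satisfies the new axioms at every $x$ in its domain.

\begin{lemma}\label{lem:complete}
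Let $T'$ be a free extension of $T$, and let $h_0$ be an admissible partial operation on a model $M$ of $T$. There is a
model $M^+$ of $T'$ such that:
\begin{enumerate}[(a)]
\item $M$ is an $L$-subalgebra and an $L$-retract of $M^+$, and $h$ extends $h_0$;
\item each $L$-homomorphism from $M$ to a model $N$ of $T'$ extends to an $L$-homomorphism $M^+\to N$ which commutes with
$h$ at all tuples outside the domain of $h_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We construct models $M=M_0\subseteq M_1\subseteq\cdots$ of $T$ with admissible partial operations $h_k$, where
$h_{k+1}$ extends $h_k$ and has domain $M_k^n$. Let $c\in M_k^n$ lie outside the domain of $h_k$. If some
$\varphi_j(c,d)$ holds in $M_k$, put $h_{k+1}(c)=d$. Otherwise take a new variable $v_c$, and put
$h_{k+1}(c)=v_c$. Let $M_{k+1}$ be a generic model for the equations true in $M_k$, with the $v_c$ as additional
unconstrained variables. Each assignment of values in $M_k$ to the $v_c$ extends to a retraction
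$r:M_{k+1}\to M_k$. In particular we may regard $M_k$ as a subalgebra of $M_{k+1}$.

If $c\in M_k^n$ and $\varphi_j(c,d)$ holds in $M_{k+1}$, then $\varphi_j(c,rd)$ holds in $M_k$, and so
$d=rd=h_{k+1}(c)$. If $v_c$ was introduced, then $c\ne0$, so some retraction gives $v_c$ a non-zero value, and
hence $v_c\ne0$. These two observations show that $h_{k+1}$ is admissible.

Let $M^+$ be the union of the $M_k$. The retractions compose to give (a). For (b), extend a homomorphism
$f:M_k\to N$ to $M_{k+1}$ by sending $v_c$ to $h(fc)$. At the other tuples $c$ newly added to the domain, $f$ commutes with $h$
because it preserves the $\varphi_j$.
\end{proof}

By an \emph{equivalence} of $T$ we mean a set $E(x,y)$ of pp-formulas, in tuples $x$ and $y$ indexed by an
arbitrary set $I$, which defines a symmetric and transitive relation on $N^I$ for each model $N$. Note that $E(c,d)$
then implies $E(c,c)$ and $E(d,d)$.

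\begin{condition}\label{cond:elim}
\begin{enumerate}[(a)]
\item For each functional pp-formula $\varphi(x,y)$ there is a term $t$ such that $T$ implies
$\varphi(x,y)\to y=t(x)$.
\item For each equivalence $E$ there is a set $D$ of terms such that, in every model of $T$,
\[
E(c,d)\quad\Longleftrightarrow\quad E(c,c),\ E(d,d),\text{ and }t(c)=t(d)\text{ for all }t\in D.
\]
\end{enumerate}
\end{condition}

The next lemma allows us to glue copies of a model of $T'$ in a row, while at first ignoring $h$.

\begin{lemma}\label{lem:chain}
Let $T'$ be a free extension of a theory $T$ satisfying Condition \ref{cond:elim}(a). Let $Q$ be a model of $T'$, and let
$a,b:A\to Q$ be $L'$-homomorphisms. Suppose that $Q$ has endomorphisms $\varepsilon_a,\varepsilon_b$ with
$\varepsilon_aa=\varepsilon_ab=a$ and $\varepsilon_ba=\varepsilon_bb=b$. Let $M$ be a generic model of $T$ equipped with
$L$-homomorphisms $i_1,\dots,i_m:Q\to M$ such that $i_kb=i_{k+1}a$ for $k<m$. Then:
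\begin{enumerate}[(a)]
\item if $i_k(u)=i_l(v)$ and $k<l$, then $u\in b(A)$;
\item the rule $h_0(i_ku)=i_k(h(u))$ defines an admissible partial operation on $M$, with domain $\bigcup_ki_k(Q)^n$.
\end{enumerate}
In particular, the $i_k$ become $L'$-homomorphisms $Q\to M^+$.
\end{lemma}
\begin{proof}
Each $i_k$ has a retraction $r_k$, induced by $\varepsilon_a$ on the copies of $Q$ before the $k$-th, by the identity on
the $k$-th, and by $\varepsilon_b$ on the later ones.

(a) By compactness, the equation $i_k(u)=i_l(v)$ follows in $T$ from finitely many of the equations defining $M$. Separate
those which involve only the first $k$ copies of $Q$ from the others. The variables from the first $k$ copies occurring in
the second group form a tuple $w$ naming elements of $i_kb(A)$. Quantifying the remaining variables in each group gives
pp-formulas $\lambda(w,y)$ and $\rho(w,y')$ of $L$, which hold in $M$ at $y=i_k(u)$ and $y'=i_l(v)$, such that $T$ implies
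\[
\lambda(w,y)\wedge\rho(w,y')\to y=y'.
\]
The formula $\lambda(w,y)\wedge\exists y'\rho(w,y')$ is therefore functional. By Condition \ref{cond:elim}(a), $i_k(u)$ lies
in the subalgebra $i_kb(A)$, and so $u\in b(A)$.

(b) Let $i_k(u)=i_l(v)$ for $n$-tuples $u,v$, with $k\le l$. We show that $i_k(h(u))=i_l(h(v))$ by induction on $l-k$. If
$k=l$, then $u=v$. Otherwise $u=b(s)$ for some $s$, by (a). Then $i_{k+1}(as)=i_l(v)$ and
\[
i_k(h(u))=i_kb(h(s))=i_{k+1}a(h(s))=i_{k+1}(h(as)),
\]
so the inductive hypothesis applies. Thus $h_0$ is well defined. If $\varphi_j(i_ku,d)$ holds in $M$, then
$\varphi_j(u,r_kd)$ holds in $Q$, so that $r_kd=h(u)$. Hence $\varphi_j(i_ku,i_kh(u))$ holds in $M$, and
$d=i_kh(u)$ by functionality. Finally $i_kh(u)=0$ implies $h(u)=0$, so the converse axiom, if present, passes from
$Q$ to $h_0$.
\end{proof}

\begin{proposition}\label{prop:elim}
Let $(T_\alpha)_{\alpha\le\kappa}$ be a chain of theories indexed by ordinals. Suppose that $T_0$ is the theory of vector
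spaces over $\mathbb F_2$, that each $T_{\alpha+1}$ is a free extension of $T_\alpha$, and that unions are taken at limit
ordinals. Then $T_\kappa$ satisfies Condition \ref{cond:elim}.
\end{proposition}
\begin{proof}
Write $L_\alpha$ for the signature of $T_\alpha$. We use induction on $\kappa$.

In $T_0$ each pp-formula is equivalent to a system of linear equations. If such a system in $x,y$ is functional, then $y$
has non-zero coefficient in one of the equations, which gives (a). An equivalence $E$ is defined by equations $s(x)=t(y)$,
and $E(y,y)$ implies $s(y)=t(y)$ for each of them. So (b) holds with $D$ the set of these terms $s$. Now let $\kappa>0$.

\smallskip\noindent\emph{Step 1: part (a).}
If $\kappa$ is a limit, this follows from compactness. Let $\kappa=\gamma+1$, and let $\varphi(x,y)$ be functional in
$T_\kappa$. Let $(Q,c,u)$ be a generic model of $T_\kappa$ for $\varphi$, and let $A$ be the $L_\kappa$-subalgebra generated by $c$.
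Apply Lemma \ref{lem:chain} with $m=2$, with $a=b$ the inclusion of $A$, and with $\varepsilon_a=\varepsilon_b=1_Q$. In
$M^+$ we have $i_1c=i_2c$, $\varphi(i_1c,i_1u)$ and $\varphi(i_2c,i_2u)$. Hence $i_1u=i_2u$, and so $u\in A$. Thus
$u=t(c)$ for some term $t$, which has the required property since $Q$ is generic.

\smallskip\noindent\emph{Step 2: preparation for part (b).}
Let $E$ be an equivalence of $T_\kappa$, and let $A$ be the algebra of all $L_\kappa$-terms in the variables $x$. Tuples in a
model correspond to homomorphisms with domain $A$. We may therefore assume that $x$ and $y$ are indexed by $A$, and that $E$
contains the equations saying that both are $L_\kappa$-homomorphisms. We may also assume that $E$ contains all pp-formulas in $x,y$ which
follow from it in $T_\kappa$.

Let $E_\alpha$ be the set of $L_\alpha$-formulas in $E$. It contains its own pp-consequences in $T_\alpha$. Like $E$, it is
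closed under interchanging $x$ and $y$, and under substituting either for the other.

Suppose that $\beta=\gamma+1\le\kappa$, and let $(Q,a,b)$ be a generic model of $T_\beta$ for $E_\beta$. Then $a$ and $b$ are
$L_\beta$-homomorphisms. Since $(a,a)$ and $(b,b)$ satisfy $E_\beta$, there are endomorphisms $\varepsilon_a$ and
$\varepsilon_b$ as in Lemma \ref{lem:chain}, so that lemma applies to $T_\gamma\subseteq T_\beta$. Moreover, the pp-formulas
of $L_\gamma$ true of $(a,b)$ are exactly those in $E_\gamma$.

\smallskip\noindent\emph{Step 3: $E_\alpha$ is an equivalence of $T_\alpha$ for each $\alpha<\kappa$.}
Only transitivity is in question. Let $\psi\in E_\alpha$, and let $\beta\ge\alpha$ be least such that $\psi(x,z)$ follows
in $T_\beta$ from $E_\beta(x,y)\cup E_\beta(y,z)$. Such a $\beta$ exists, as $E$ is transitive. Suppose that $\beta>\alpha$.
By compactness, $\beta=\gamma+1$ for some $\gamma\ge\alpha$. Take $Q$ as in Step 2, and $M$ as in Lemma \ref{lem:chain} with $m=2$.
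Then $\psi(i_1a,i_2b)$ holds in $M^+$, and hence in its $L_\gamma$-retract $M$.

Let $E_\gamma(c,d)$ and $E_\gamma(d,e)$ hold in a model $N$ of $T_\gamma$. Applying (F2) twice gives two
$L_\gamma$-homomorphisms from $Q$ to an elementary extension $N^*$ of $N$, sending $(a,b)$ to $(c,d)$ and to $(d,e)$.
They induce a homomorphism $M\to N^*$, so $\psi(c,e)$ holds in $N^*$, and therefore in $N$. This contradicts the minimality of
$\beta$. Hence $\beta=\alpha$.

\smallskip\noindent\emph{Step 4: part (b).}
Let $D$ be the set of terms $t$ for which $t(x)=t(y)$ belongs to $E$. Suppose that, in a model $N$ of $T_\kappa$, we have
$E(c,c)$, $E(d,d)$, and $t(c)=t(d)$ for all $t\in D$. We must prove $E(c,d)$. By Step 3 and the inductive hypothesis,
$E_\alpha(c,d)$ holds for every $\alpha<\kappa$. This completes the proof when $\kappa$ is a limit.

Let $\kappa=\gamma+1$, with new symbol $h$, and let $\psi\in E$. After naming subterms by new variables, we can write $\psi$ as
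\[
\exists z\,\Bigl(\chi(x,y,z)\wedge\bigwedge_{r=1}^{k}h(z_r)=z_r'\Bigr),
\]
where $\chi$ is a pp-formula of $L_\gamma$, and the tuples $z_r$ and variables $z_r'$ are taken from $z$. Take $Q$ as in Step 2
with $\beta=\kappa$, and $M$ as in Lemma \ref{lem:chain} with $m=k+1$. Since $E$ is transitive,
$\psi(i_1a,i_mb)$ holds in $M^+$. Fix witnesses $z$. For each $r$ such that $z_r$ lies in the domain of $h_0$, choose one
index $l$ with $z_r\in i_l(Q)^n$. As $m>k$, some index $j$ is never chosen.

Since $E_\gamma(c,d)$ holds, (F2) gives an $L_\kappa$-elementary extension $N^*$ of $N$ and an $L_\gamma$-homomorphism
$g_j:Q\to N^*$ sending $(a,b)$ to $(c,d)$. Since $Q$ is generic, there are $L_\kappa$-homomorphisms $g_l:Q\to N^*$ sending
$(a,b)$ to $(c,c)$ for $l<j$, and to $(d,d)$ for $l>j$. Together these induce an $L_\gamma$-homomorphism $M\to N^*$, which we
extend to $f:M^+\to N^*$ by Lemma \ref{lem:complete}(b).

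The map $f$ commutes with $h$ outside the domain of $h_0$, and also on $i_l(Q)^n$ for each $l\ne j$. By the choice of $j$, it
commutes with $h$ at every $z_r$. It also preserves $\chi$, and sends $(i_1a,i_mb)$ to $(c,d)$. So $\psi(c,d)$ holds in $N^*$,
and therefore in $N$.
\end{proof}

\section{Semi-abelian varieties}
We now pass from theories to varieties, and prove the main theorem. Call a theory $T$ \emph{closed} if:
\begin{enumerate}[(C1)]
\item each pp-formula $\varphi(x)$ is equivalent in $T$ to an equation $t(x)=0$;
\item for each finite non-empty functional family $(\varphi_j(x,y))$ there is a term $t$ such that $T$ implies
$\varphi_j(x,y)\to t(x)=y$ for all $j$.
\end{enumerate}

\begin{lemma}\label{lem:closed}
Let $T$ be a closed theory, and let $\V$ be the variety defined by the identities which follow from $T$. Then:
\begin{enumerate}[(a)]
\item each algebra in $\V$ embeds in a model of $T$;
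\item $\V$ is balanced and coregular;
\item if $T$ satisfies Condition \ref{cond:elim}(b), then $\V$ is coexact.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $A\to M$ be a generic model for the equations true in an algebra $A$ of $\V$, and suppose that $u\in A$ is sent to $0$.
By compactness there are a finite tuple $a$ in $A$, a finite tuple $s$ of terms and a term $t$, such that $s(a)=0$, $t(a)=u$, and
$T$ implies $s(x)=0\to t(x)=0$. The two formulas
\[
z=0\wedge y=0,\qquad z=s(x)\wedge y=t(x)
\]
then form a functional family, with arguments $(x,z)$. By (C2) there is a term $k$ such that $k(x,0)=0$ and
$k(x,s(x))=t(x)$ are identities of $\V$. Hence $u=k(a,s(a))=k(a,0)=0$.

(b) Let $B\le A$ and $f:B\to C$ be in $\V$, and embed $A$ and $C$ in models $M$ and $N$. By (C1), each pp-formula true in $M$ of
elements of $B$ is true in $N$ of their images under $f$. By (F2), $f$ extends to a homomorphism from $M$ to an elementary
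extension $N^*$ of $N$. The embedding $C\to N^*$ therefore factors through $C\to A+_BC$. So monomorphisms are stable under pushout.

Suppose next that the two morphisms $A\to A+_BA$ agree at $u$. This equality follows from finitely many of the equations true in
the two copies of $A$. Hence there is a pp-formula $\varphi(x,y)$, functional in $\V$ and so in $T$, such that $\varphi(b,u)$ holds
in $A$ for some tuple $b$ in $B$. By (C2) and (a), $u=t(b)\in B$ for some term $t$. So all monomorphisms are regular, and (b)
follows.

(c) By (b), a co-equivalence relation on $A$ is a surjective image of $A+A$. It is thus described by a set $E(x,y)$ of equations in
tuples indexed by $A$, including those saying that $x$ and $y$ are homomorphisms. This set is an equivalence of $T$, and $E(f,f)$
holds for every homomorphism $f$. Condition \ref{cond:elim}(b) gives a set of terms, whose values in $A$ generate a subalgebra $D$,
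such that two homomorphisms from $A$ to a model are related if and only if they agree on $D$. Both conditions are sets of equations, so
by (a) they are equivalent for homomorphisms to any algebra in $\V$.
\end{proof}

Let $\Omega$ consist of $+$ and $0$, a ternary symbol $m$, binary symbols $d_i$ for $i\in\mathbb N$, and symbols $h_k$ for
$k\in\mathbb N$, whose arities we now specify. A \emph{task} is either a pp-formula $\varphi(x)$, or a finite non-empty family of
pp-formulas $\varphi_j(x,y)$. By the usual dovetailing, fix a sequence of tasks $\tau_k$ such that $\tau_k$ involves no $h_l$ with
$l\ge k$, the arity of $h_k$ is the length of the tuple $x$ in $\tau_k$, and every task in the signature $\Omega$ occurs infinitely often.

Let $\prec$ be a strict linear order on $\mathbb N$. Let $T^0_\prec$ consist of the axioms for vector spaces over $\mathbb F_2$,
together with
\begin{gather*}
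m(x,x,y)=m(x,y,x)=m(y,x,x)=x,\qquad d_i(x,x)=0,\\
d_j(x,y)=0\wedge d_j(y,z)=0\ \to\ d_i(x,z)=0\qquad(j\prec i).
\end{gather*}
We obtain $T^{k+1}_\prec$ from $T^k_\prec$ by adding $h_k$ with the following axioms:
\begin{enumerate}[(1)]
\item $h_k(x)=0\leftrightarrow\varphi(x)$, if $\tau_k$ is a formula $\varphi(x)$;
\item $\varphi_j(x,y)\to h_k(x)=y$ for all $j$, if $\tau_k$ is a family which is functional in $T^k_\prec$;
\item $h_k(x)=0$, otherwise.
\end{enumerate}
In each case this is a free extension. The union $T_\prec$ of the $T^k_\prec$ is closed. Indeed (C1) is clear, and a finite family
which is functional in $T_\prec$ is functional in $T^k_\prec$ for all large $k$, by compactness. Let $\V_\prec$ be the variety defined by
the identities which follow from $T_\prec$.

\begin{theorem}\label{thm:wo}
The map $\prec\;\mapsto\V_\prec$ is Borel. Each $\V_\prec$ is a non-trivial, semi-abelian, arithmetical, balanced and coregular variety.
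It is coexact if and only if $\prec$ is a well-order.
\end{theorem}
\begin{proof}
A sentence follows from a theory if and only if it follows from a finite part of it. By induction on $k$, for each sentence $\sigma$ the
set of orders for which $\sigma$ is an axiom of $T^k_\prec$ is therefore Borel, as is the set of those for which $\sigma$ follows from
$T^k_\prec$. Hence the set of orders for which a given identity holds in $\V_\prec$ is Borel, which proves the first statement.

The variety $\V_\prec$ is pointed and has a group operation, so it is semi-abelian. It also has a majority operation, so it is arithmetical.
It is balanced and coregular by Lemma \ref{lem:closed}. Make $\mathbb F_2$ into a model of $T^0_\prec$ by giving it its majority
operation, and putting $d_i(x,y)=1$ exactly when $(x,y)=(1,0)$. Applying Lemma \ref{lem:complete} repeatedly, with empty partial
operations, and taking the union, we embed it in a model $N$ of $T_\prec$. In particular $\V_\prec$ is non-trivial.

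Suppose that $\prec$ is a well-order. Adding $m$ to the theory of vector spaces is a free extension, given by the three formulas
$x_p=x_q\wedge y=x_p$ with $1\le p<q\le3$. Next add the symbols $d_i$ one at a time, in the order $\prec$. Each step is a free extension,
given by the formulas
\[
x_1=x_2\wedge y=0,\qquad\exists z\,(d_j(x_1,z)=0\wedge d_j(z,x_2)=0\wedge y=0)\quad(j\prec i).
\]
Finally add the symbols $h_k$. This exhibits $T_\prec$ as the end of a chain as in Proposition \ref{prop:elim}. So $\V_\prec$ is coexact by
Lemma \ref{lem:closed}(c).

Suppose instead that there is a sequence $i_0\succ i_1\succ\cdots$, and put
\[
x\le y\quad\Longleftrightarrow\quad d_{i_r}(x,y)=0\text{ for all }r.
\]
This is a preorder on each model of $T_\prec$, and hence, by Lemma \ref{lem:closed}(a), on each algebra in $\V_\prec$. Being defined by
equations, it is a co-preorder on the free algebra on one generator. It is not symmetric, since in $N$ we have $0\le1$ but not $1\le0$. By
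Proposition \ref{prop:preorder}, $\V_\prec$ is not coexact.
\end{proof}

A non-trivial abelian category is never arithmetical. So, in contrast to Corollary \ref{cor:fg}, the usual order on $\mathbb N$ gives:

\begin{corollary}
There is a coexact semi-abelian variety which is not an abelian category.\qed
\end{corollary}

\begin{theorem}\label{thm:main}
The coexact varieties form a complete coanalytic subset of $\Var(\Omega)$. No Borel, or even analytic, condition on the identities of a
variety is equivalent to coexactness, even for varieties which are semi-abelian, arithmetical, balanced and coregular.
\end{theorem}
\begin{proof}
The well-orders form a complete coanalytic subset of the space of linear orders on $\mathbb N$ \cite[Theorem 27.12]{Kechris}. By Theorem
\ref{thm:wo}, it therefore remains only to show that the set of varieties which are not coexact is analytic.

A variety $\V$ fails to be coexact if and only if it contains a finite diagram of one of two kinds. The first consists of a morphism $f$, a
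pushout $f'$ of $f$, and the cokernel pairs of both, such that $f$ is the equalizer of its cokernel pair and $f'$ is not. The second consists
of a pair $A\rightrightarrows Q$, its equalizer $D$, the pushouts $A+_DA$ and $Q+_AQ$, and morphisms witnessing reflexivity, symmetry and
transitivity, such that $A+_DA\to Q$ is an epimorphism but not an isomorphism. Note that being an epimorphism means that a certain square is a
pushout.

Regard such a diagram as a many-sorted structure. Commutativity, being an equalizer and being an isomorphism are first-order properties. A
commutative square is a pushout if and only if its last vertex is generated by the two images, and each equation between these generators which
holds there is derivable from finitely many identities of $\V$ and finitely many equations true in the given span. For fixed $\V$, the
requirements on the diagram are therefore expressed by a sentence of $L_{\omega_1\omega}$. By the downward L\"owenheim--Skolem theorem for that
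logic, the diagram can be taken to be countable. The same description shows that the set of pairs consisting of a variety and such a diagram, with
underlying sets contained in $\mathbb N$, is Borel. Its projection to $\Var(\Omega)$ is analytic, as required.
\end{proof}

\begin{remark}\normalfont
The signature $\Omega$ is infinite, and we do not know whether Theorem \ref{thm:main} has an analogue for a finite signature. Nor do we know
whether a locally finite coexact variety can fail to be balanced. If it cannot, then Theorem \ref{thm:lf}(e) characterizes all locally finite
coexact varieties.
\end{remark}

\end{document}
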